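# Exact width of the density fluctuation spectrum of strongly correlated electrons at small doping and exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density response $N(\mathbf q,\omega)$ of the two-dimensional $t$-$J$ model is studied at zero temperature for small $\epsilon=\delta+\sqrt{J/t}$, where $\delta$ is the hole density. We make no assumption about the ground state, and all estimates are uniform in the system size. At large momenta the spectrum concentrates on the bare hole dispersion, and we prove asymptotically exact formulas for its weight, position and mean square width. The squared width consists of two form factors, whose amplitudes add up to a fixed multiple of the kinetic energy lost by the holes. At generic momenta the width scales as $t(\delta^2+J/t)^{1/4}$, and at $(\pi,\pi)$ it vanishes to this order. Low energy peaks carry a weight $o(\epsilon)$ per hole on average over large momenta.

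PACS numbers: 71.27.+a, 71.10.Fd, 71.45.Gm

&nbsp;

Diagonalization of small $t$-$J$ clusters [1,2] shows a density response very unlike that of a weakly interacting metal. At large momenta (i) there is little weight at low energy, (ii) the main peak lies at several $t$, and (iii) this peak is broad and changes little with $\delta$ and $J$. These data leave open what controls the width, and whether (iii) survives at small $\delta$ and $J$.

At leading order in $1/N$ the peak is sharp [3,4], and this approximation remains in use for cuprate plasmons [5]. Khaliullin and Horsch [6] added the self-energy of a slave boson in a uniform RVB background. With one adjustable parameter they obtained a broad peak, insensitive to $J/t\le1$, and a polaron peak at low energy. Broad spectra also follow from the string picture of Vojta and Becker [7] and the memory function approach of Jackeli and Plakida [8]. Each of these theories assumes a spin background and truncates an expansion or decouples correlations. We know of no controlled result for the width at finite hole density in the two-dimensional spin-1/2 model.

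Here we solve this problem for small $\epsilon$. We find the following. (i) The reduction of $N(\mathbf q,\omega)$ to a single-hole spectrum, proposed in Ref. [6], becomes exact to first order in $\epsilon$, provided that the spectrum is taken in the true ground state. (ii) The width obeys a sum rule and has an explicit momentum dependence. (iii) The width tends to zero with $\epsilon$, so the broad peak does not persist. The reduction is a lattice counterpart of the impulse approximation [9], with $\epsilon$ instead of $1/q$ as the small parameter.

We consider $M\ge2$ holes on a periodic $L\times L$ lattice, with $L$ even, $\delta=M/L^2$, $t>0$ and $J\ge0$:

$$H=H_t+H_J=-t\sum_{\langle xy\rangle\sigma}(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+{\rm h.c.})-J\sum_bP_b .\tag{1}$$

Here $P_b=\frac14n_xn_y-\mathbf S_x\cdot\mathbf S_y$ is the singlet projector on the bond $b=\langle xy\rangle$. Averages refer to the equal-weight mixture of all ground states, which has the full lattice symmetry. With hole positions $x_j$ and ground state energy $E$, define

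$$N(\mathbf q,\omega)=\frac1M\langle\rho_{\mathbf q}^\dagger\,\delta(\omega-H+E)\,\rho_{\mathbf q}\rangle,\qquad\rho_{\mathbf q}=\sum_je^{i\mathbf q\cdot x_j}.$$

The bare dispersion is $\omega_{\mathbf q}=2t(2-\cos q_x-\cos q_y)$. The relative loss of kinetic energy $\eta$ is defined by $\langle H_t\rangle=-4tM(1-\eta)$. Throughout, $c$ and $C$ are positive constants, and all error terms are uniform in $L$ and $M$.

**Theorem.** *For small $\epsilon$ one has $c\epsilon\le\eta\le C\epsilon$. Fix $q_0>0$, and let the cutoff $\theta$ tend to zero sufficiently slowly as $\epsilon\to0$. Then, uniformly for $|\mathbf q|\ge q_0$ in the Brillouin zone,*

$$\int_{\omega>\theta}N\,d\omega=1+o(\epsilon),\qquad\int_{\omega>\theta}\omega N\,d\omega=\omega_{\mathbf q}(1-\eta)+o(t\epsilon),\tag{2}$$

$$\int_{\omega>\theta}(\omega-\omega_{\mathbf q})^2N\,d\omega=\Gamma_{\mathbf q}^2+o(t^2\epsilon),\tag{3}$$

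$$\Gamma_{\mathbf q}^2=t^2\left[A(\sin^2q_x+\sin^2q_y)+B(\cos q_x-\cos q_y)^2\right].\tag{4}$$

*The amplitudes $A,B\ge0$ do not depend on $\mathbf q$ and satisfy*

$$A+B=8\eta+o(\epsilon),\qquad B\le144A+o(\epsilon).\tag{5}$$

*The remaining weight obeys*

$$L^{-2}\sum_{|\mathbf q|\ge q_0}\int_{\omega\le\theta}N\,d\omega=o(\epsilon).\tag{6}$$

The scale $\eta\sim\epsilon$ is the one expected from ferromagnetic polarons [10,11] and their clustering [12]. We prove it in steps (a)–(d) because the rest depends on it. The results on the spectrum are derived in steps (e)–(j).

We set $t=1$, write $\tilde c_{x\sigma}=h_x^\dagger b_{x\sigma}$ with fermionic holes, and reverse the sign of $h_x$ on one sublattice. A state is then a function of configurations in which each site carries $\uparrow$, $\downarrow$ or one of the labels $1,\dots,M$. Physical states are antisymmetric in the labels. We represent the ground state mixture by one vector $\psi$, with an extra index on which no operator acts.

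For a unit lattice vector $e$, let the unitary $U_{j,e}$ interchange the contents of $x_j$ and $x_j+e$. Let $W_{j,e}$ be the same move, set to zero if $x_j+e$ holds a hole. After adding the constant $4M$,

$$H=\sum_jT_j+H_J,\qquad T_j=\sum_e(1-W_{j,e}),\qquad\langle T_j\rangle=4\eta .$$

For hole 1 we write $U_e=U_{1,e}$, and for $a=x,y$ we define

$$D_a=U_a-1,\qquad K_a=D_a^\dagger D_a,\qquad K=K_x+K_y .$$

Interchanging two holes gives $-1$, so $\langle K\rangle-\langle T_1\rangle$ is the mean number of holes adjacent to hole 1. Blocked hops contribute at least this much to $\langle T_1\rangle$. Hence $4\eta\le\langle K\rangle\le8\eta$.

We write $\psi(x)$ for the component with $x_1=x$, and $\psi(x,y)$ if also $x_2=y$. A *gradient* is the norm of the component of $(U_{j,e}-1)\psi$ in which hole $j$ crosses a given bond. The squared gradients of one hole add up to $\langle K\rangle$. If a sequence of moves transports one component of $\psi$ to another, their difference is at most the sum of the gradients along the way. Lattice distances are taken in the maximum norm.

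(a) We first bound the cost of adding a hole. Let $E_m$ be the ground state energy with $m$ holes. We claim that

$$E_m\le E_{m-1}+\mu\quad(1\le m\le M),\qquad\mu=C\epsilon .\tag{7}$$

Take a ground state $\phi$ with $m-1$ holes and a square $Q$ of side $R=\lfloor\epsilon^{-1/2}/5\rfloor$. The function $F=\prod_j\min\{1,{\rm dist}(x_j,Q)/R\}$ expels the holes from $Q$. Averaging over the position of $Q$ gives

$$\overline{\|F\phi\|^2}\ge1-9\delta R^2\ge\tfrac12,\qquad
\overline{\langle F\phi,(H-E_{m-1})F\phi\rangle}=\tfrac12\overline{\langle\phi,[F,[H,F]]\phi\rangle}\le C\delta .$$

Some position therefore costs at most $C\delta$. Trace out the spins in $Q$, and replace them by a polarized state containing one hole in its lowest Dirichlet mode. The kinetic energy of the old holes is unchanged. The total cost is at most $C(\delta+R^{-2}+JR^2)\le C\epsilon$, which proves (7).

Filling a hole with a spin cannot raise $H_J$. Thus $\langle H_J\rangle\ge E_0$, and (7) gives

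$$\eta\le C\epsilon,\qquad\langle H_J\rangle\le E_0+C\epsilon M .\tag{8}$$

Next let $H_k=H-\sum_{j\le k}T_j$, which leaves $x_1,\dots,x_k$ fixed. Filling these sites with spins shows that $H_k\ge E_{M-k}$ on vectors antisymmetric in the other labels. On such vectors,

$$H_k-E_M\ge-k\mu .\tag{9}$$

(b) A hole aligns the spins next to it, as in Nagaoka's theorem [10,13]. Let hole 1 occupy the corner $x$ of a plaquette, and let $\tau$ interchange the contents of two other corners. Then

$$\|(\tau-1)\psi(x)\|\le C\sum(\text{gradients on the plaquette}).\tag{10}$$

The part of $\psi(x)$ with a second hole on the plaquette is itself bounded by the right side. Indeed, $U_e-1$ acts as $-2$ on adjacent holes, and a hole on the opposite corner becomes adjacent after one move.

On the remaining part, one turn around the plaquette is a cyclic permutation $Z$ of three spins, and $\|(Z-1)\psi(x)\|$ is bounded by the four gradients. Three spins 1/2 cannot be antisymmetrized, so $(1-\tau)(1+Z+Z^{-1})=0$. Hence $3(1-\tau)=(1-\tau)[(1-Z)+(1-Z^{-1})]$, and (10) follows.

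(c) Holes exclude each other in any spin background. We use the local exclusion method [14], path counting [15], and the exchange of two particles at a three-way junction [16].

Let $Q$ be a rectangle with longer side $R$ and aspect ratio at most 8, and let $n_Q$ be its hole number. Let $\mathcal E_Q$ be the sum of squared gradients of all holes on bonds inside $Q$. Moves inside $Q$ conserve $n_Q$, so we may take any antisymmetric $\psi$ with $n_Q=n\ge2$. Put $F(x,y)=\|\psi(x,y)\|$ on $Q\times Q$, with $F(x,x)=0$. Let $\mathcal G$ be the sum of squared gradients of holes 1 and 2 with both holes in $Q$. We show that

$$\sum F^2\le CR^2\mathcal G .\tag{11}$$

Differences of $F$ between neighboring points are bounded by gradients. By the Poincaré inequality it therefore suffices to bound $\sum_SF^2$ for a set $S$ that contains a fixed fraction of $Q\times Q$. For bounded $R$ we take the diagonal.

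For large $R$, divide $Q$ into $3\times3$ blocks. Choose $v$ in the central block, and $x$, $y$, $z$ in the southwest, southeast and northwest blocks. Join $v$ to $x$ by going west and then south, to $y$ by going east and then south, and to $z$ by going north and then west. These three arms are disjoint.

Now move hole 1 from $x$ to $z$, then hole 2 from $y$ to $x$, then hole 1 from $z$ to $y$. Each arm is traversed once in each direction. The net effect is the exchange of the two holes, times the transposition $\tau$ of the contents of $v$ and its northern neighbor. By antisymmetry, $\|(\tau+1)\psi(x,y)\|$ is at most the sum of the gradients along this route.

On the other hand, moving hole 1 from $x$ to the western neighbor of $v$ commutes with $\tau$. There (10) applies, with $x_2=y$ fixed, and bounds $\|(\tau-1)\psi(x,y)\|$. Together these bound $F(x,y)$ by a constant times a sum of $O(R)$ gradients.

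Square this bound, apply the Schwarz inequality, and sum over the eight coordinates of $x,y,z,v$. A given gradient fixes the two coordinates of the resting hole and one more, the row or column of the moving hole. It therefore occurs $O(R^5)$ times. With $S$ the set of pairs $(x,y)$ just described, we get $R^4\sum_SF^2\le CR^6\mathcal G$. This proves (11).

Summing (11) over all pairs of holes gives $\mathcal E_Q\ge cnR^{-2}\|\psi\|^2$. Now take $Q$ of aspect ratio at most 2 and cut it into $k\times k$ nearly equal rectangles, with $k=\lfloor\sqrt{n/2}\rfloor$. At least $n/2$ holes share their rectangle with another hole. Applying the last bound to each rectangle gives $\mathcal E_Q\ge cn^2R^{-2}\|\psi\|^2$.

We return to the ground state. For any $R\le L$, partition the lattice into cells with sides between $R$ and $2R$. Then

$$\sum_Q\langle n_Q(n_Q-1)\rangle\le CR^2\eta M .\tag{12}$$

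The choice $R=L$ gives $\eta\ge c\delta$.

(d) Exchange also forces a loss of kinetic energy. Take $R=\lfloor(c_0/\eta)^{1/2}\rfloor$ with a small constant $c_0$. By (8) and (12), $R$ is large, $R\le L/4$, and the mean number of singly occupied cells is at least $M/2$.

For a site $x$ and a bond $b$ in the same cell, with $x\notin b$, move hole 1 along an L-shaped path that avoids $b$ and ends on a plaquette containing $b$. These moves commute with $P_b$. By (10), $\|P_b\psi(x)\|$ is bounded by a constant times a sum of $O(R)$ gradients. Each gradient occurs for $O(R^3)$ pairs $(x,b)$. The total singlet weight inside the singly occupied cells is therefore at most $CR^4\eta M$.

Now measure the hole positions, replace each singly occupied cell by a Néel configuration, and fill the other holes. Such a cell has at least $2R(R-1)$ inner bonds, each now with $\langle P_b\rangle=\frac12$, and at most $8R$ boundary bonds. The resulting undoped state has energy at least $E_0$, so

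$$\langle H_J\rangle-E_0\ge JM\left[\tfrac12(R^2-9R)-CR^4\eta\right]\ge cJM/\eta .$$

With (8) this gives $\eta\ge cJ/\epsilon$. Combining it with $\eta\ge c\delta$, we obtain $\eta\ge c\epsilon$.

(e) We next show that close encounters of holes are rare even on the scale $\epsilon$. Let $g(r)$ be the mean number of holes at displacement $r$ from a given hole, with $g(0)=0$, extended periodically to $\mathbb Z^2$. Averaging (12) over translations of the partition gives

$$\sum_{|r|\le R}g(r)\le CR^2\epsilon .\tag{13}$$

For $R>L/4$ the same bound follows from periodicity, since $g$ sums to $M-1$ over one period.

We use a Schrödinger inequality in the sense of Ref. [17]. Project $(T_1+T_2+H_2-E_M)\psi=0$ onto the component with $x_1-x_2=r$. By (9) and the Schwarz inequality, $u=\sqrt g$ satisfies

$$(1-\mu/4)\,u(r)\le\tfrac14\sum_eu(r+e)$$

wherever $r$ is not a periodic image of the origin. Iterate this $n=\lfloor1/\epsilon\rfloor$ times. In terms of a simple random walk $X_k$ started at $r$, another use of the Schwarz inequality gives

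$$g(r)\le C\;{\rm Prob}(X_k\ne0\text{ for all }k\le n)\;\mathbb E\,g(X_n).$$

We need two standard facts about the planar walk [18]. The probability of no return in $n$ steps is asymptotic to $\pi/\ln n$, so the probability above is $O(1/\ln n)$ for fixed $r$. The $n$-step transition probability over a distance $d$ is at most $Cn^{-1}e^{-cd^2/n}$, which with (13) gives $\mathbb E\,g(X_n)=O(\epsilon)$. For each fixed $r$, therefore,

$$g(r)=O(\lambda\epsilon),\qquad\lambda=1/\ln(1/\epsilon).\tag{14}$$

We call *contact term* the expectation of a bounded operator that acts only when another hole is within a fixed distance of hole 1, both before and after its action. By (14), contact terms are $O(\lambda\epsilon)$. In particular $\langle K\rangle=4\eta+O(\lambda\epsilon)$.

(f) The eigenvalue equation reads $K\psi=(K-T_1)\psi-(H_1-E_M)\psi$. Take the scalar product with $K\psi$. The first part is a contact term. For the second we use

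$$\langle K\psi,(H_1-E_M)\psi\rangle=\sum_a\Big(\langle D_a\psi,(H_1-E_M)D_a\psi\rangle+\langle D_a\psi,[U_a,H_1]\psi\rangle\Big).$$

By (9) the first sum is at least $-\mu\langle K\rangle$. The commutator gives contact terms and terms of order $J\le\epsilon^2$. Hence

$$\|K\psi\|^2=O(\lambda\epsilon).\tag{15}$$

(g) We can now reduce the response to that of one hole. Define

$$K_{\mathbf q}=e^{-i\mathbf q\cdot x_1}Ke^{i\mathbf q\cdot x_1}=\sum_e(1-e^{-i\mathbf q\cdot e}U_e),$$

and let $\nu_{\mathbf q}$ be its spectral measure in $\psi$, which is supported in $[0,8]$. We claim that for every fixed odd polynomial $f$,

$$\int fN\,d\omega=\int f\,d\nu_{\mathbf q}-f'(\omega_{\mathbf q})\langle K\rangle+O(\sqrt\lambda\,\epsilon).\tag{16}$$

For odd $n$, inversion symmetry expresses the moments as nested commutators, with ${\rm ad}_HX=[H,X]$:

$$2\int\omega^nN\,d\omega=\sum_xe^{i\mathbf q\cdot x}\big\langle[\rho_{\mathbf q}^\dagger,{\rm ad}_H^{\,n}\pi_x]\big\rangle .$$

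Here $\pi_x$ projects on $x_1=x$. Each summand is a bounded operator supported within distance $n$ of $x$. It conserves the set of holes in that region and vanishes unless hole 1 is there. Terms containing $J$ therefore add up to $O(J)$.

In the other terms, if hole 1 is alone in the region, we may replace $H$ by $K$ and $\rho_{\mathbf q}$ by $e^{i\mathbf q\cdot x_1}$. The total error is a contact term. The replaced expression is the expectation of

$$\big[e^{-i\mathbf q\cdot x_1},{\rm ad}_K^{\,n}e^{i\mathbf q\cdot x_1}\big]=S_n(\mathbf q)+S_n(-\mathbf q)^\dagger,\qquad S_n(\mathbf q)=\sum_{k=0}^n\binom nkK_{\mathbf q}^{n-k}(-K)^k .$$

Thus the $n$th moment is ${\rm Re}\langle S_n(\mathbf q)\rangle+O(\lambda\epsilon)$. The vector

$$\chi=(K_{\mathbf q}-\omega_{\mathbf q})\psi=\sum_ee^{-i\mathbf q\cdot e}(1-U_e)\psi$$

has norm $O(\sqrt\epsilon)$, so $K_{\mathbf q}^m\psi=\omega_{\mathbf q}^m\psi+O(\sqrt\epsilon)$. By (15), the term $k=1$ in $\langle S_n\rangle$ is $-n\omega_{\mathbf q}^{n-1}\langle K\rangle+O(\sqrt\lambda\,\epsilon)$, and the terms $k\ge2$ are $O(\sqrt\lambda\,\epsilon)$. This proves (16).

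(h) We turn to the properties of $\nu_{\mathbf q}$. With the Hermitian operators $I_a=i(U_a-U_a^\dagger)$,

$$\chi=\sum_a(\sin q_a\,I_a+\cos q_a\,K_a)\psi .$$

The reflection of the axis $a$ reverses $I_a$ and leaves the other three operators unchanged. All cross terms containing an $I_a$ therefore vanish in $\|\chi\|^2$. By (15), $K_y\psi=-K_x\psi+o(\sqrt\epsilon)$. This gives

$$\int(\omega-\omega_{\mathbf q})^2d\nu_{\mathbf q}=\|\chi\|^2=\Gamma_{\mathbf q}^2+o(\epsilon),\qquad A=\|I_x\psi\|^2,\quad B=\|K_x\psi\|^2 .\tag{17}$$

The identity $I_x^2+K_x^2=4K_x$ gives $A+B=2\langle K\rangle$, which is the sum rule in (5).

The inequality in (5) holds because three turns around a plaquette restore every configuration. Let $V_1,\dots,V_{12}$ be these moves, with odd $k$ along $x$, and put $\zeta=K_x\psi$. Up to errors $o(\sqrt\epsilon)$,

$$\|(V_k-1)\psi-\tfrac12(-1)^k\zeta\|\le\tfrac12\sqrt A,\qquad\|(V_k+1)\zeta\|\le2\sqrt A .$$

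The first bound follows from $U_{\pm a}-1=-\frac12(K_a\pm iI_a)$. The second follows from $|1+U_a|K_a=|1-U_a|\,|I_a|$. Insert both into

$$0=(V_{12}\cdots V_1-1)\psi=\sum_kV_{12}\cdots V_{k+1}(V_k-1)\psi .$$

The $k$th term equals $\zeta/2$ within $(\frac12+12-k)\sqrt A$. Hence $6\sqrt B\le72\sqrt A+o(\sqrt\epsilon)$, which completes (5).

Finally, $\nu_{\mathbf q}$ has little weight near zero. Put $\nabla_a=e^{-iq_a}U_a-1$, so that $K_{\mathbf q}=\sum_a\nabla_a^\dagger\nabla_a$. Direct multiplication shows that

$$\chi=-K\psi+\sum_a(1+e^{-iq_a})\nabla_a^\dagger D_a\psi .$$

The part of $\chi$ with $K_{\mathbf q}\le2\theta$ thus has norm at most $\|K\psi\|+2\sqrt{2\theta\langle K\rangle}$. For $|\mathbf q|\ge q_0$ and $\theta<\omega_{\mathbf q}/4$ it follows that

$$\nu_{\mathbf q}([0,2\theta])\le C(q_0)\,(\theta+\lambda)\,\epsilon .\tag{18}$$

(i) To obtain (2) and (3), we extend (16) beyond odd polynomials. Fix $\theta$, and let $s(\omega)$ rise smoothly from 0 at $\theta$ to 1 at $2\theta$. Take $f=s(\omega)\omega^k$ with $k=0,1,2$. Let $\varphi$ be the odd cubic with the same value and slope as $f$ at $\omega_{\mathbf q}$. Then

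$$f=\varphi+wG,\qquad w=\omega(\omega^2-\omega_{\mathbf q}^2)^2\ge0,$$

where $G$ is continuous on $[0,\infty)$ and vanishes at infinity.

For any $\sigma>0$ there are even polynomials with $P_-\le G\le P_+$ on $[0,\infty)$ and $P_+-P_-\le\sigma$ on $[0,8]$. To construct them, approximate $G$ within $\sigma/4$ on $[0,10]$ by a polynomial in $\omega^2$. Then add $\pm[\sigma/4+(\omega/9)^{2m}]$ with $m$ large. The functions $G$ for $|\mathbf q|\ge q_0$ form a compact set in the supremum norm, so finitely many pairs $P_\pm$ serve for all momenta.

Equation (16) applies to $\varphi$ and to $wP_\pm$, and the latter have zero slope at $\omega_{\mathbf q}$. Since $\int w\,d\nu_{\mathbf q}\le C\epsilon$, Eq. (16) holds for $f$ with error $C\sigma\epsilon+o(\epsilon)$. As $\sigma$ is arbitrary, the error is $o(\epsilon)$. Using (18), we find

$$\int s\,\omega^kN\,d\omega=\langle K_{\mathbf q}^k\rangle-k\omega_{\mathbf q}^{k-1}\langle K\rangle+O(\theta\epsilon)+o(\epsilon).$$

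A sharp cutoff lies between two smooth ones, so the same formula holds for it. Now let $\theta\to0$ slowly, and use (17) and $\langle K_{\mathbf q}-K\rangle=\omega_{\mathbf q}(1-\langle K\rangle/4)$. This proves (2)–(4).

(j) Odd moments do not control the weight near $\omega=0$, but a sum rule over the zone does. With the hole number $\hat n_x$, put

$$O_x=[H,\hat n_x]-\sum_e(\hat n_x-\hat n_{x+e}).$$

Then $(H-E_M-\omega_{\mathbf q})\rho_{\mathbf q}\psi=\sum_xe^{i\mathbf q\cdot x}O_x\psi$, and Parseval's identity gives

$$L^{-2}\sum_{\mathbf q}\int(\omega-\omega_{\mathbf q})^2N\,d\omega=\frac1M\sum_x\|O_x\psi\|^2 .$$

The right side is local and contains no $J$. As in step (g), it equals its single-hole version $L^{-2}\sum_{\mathbf q}\|\chi-K\psi\|^2$ up to contact terms. By (15) and (17) this is $L^{-2}\sum_{\mathbf q}\Gamma_{\mathbf q}^2+o(\epsilon)$.

Subtract (3), summed over $|\mathbf q|\ge q_1$ with any fixed $q_1<q_0$. Since $\Gamma^2_{\mathbf q}\le C\epsilon|\mathbf q|^2$, the nonnegative remainder is at most $Cq_1^2\epsilon+o(\epsilon)$. It dominates a positive multiple, depending only on $q_0$, of the left side of (6). Letting $q_1\to0$ proves (6) and completes the proof of the theorem.

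We now restore $t$ and discuss the result. By (5) the amplitude $A$ is of order $\epsilon$. At fixed $\mathbf q$ with $\sin^2q_x+\sin^2q_y\ne0$, the rms width therefore satisfies

$$c\,t\,(\delta^2+J/t)^{1/4}\le\Gamma_{\mathbf q}\le C\,t\,(\delta^2+J/t)^{1/4},$$

with $c$ depending on $\mathbf q$. This holds whether or not the holes phase separate. At $\mathbf q=(\pi/2,0)$ the two form factors are equal, and

$$\Gamma_{\mathbf q}^2\simeq8\eta t^2=2t\,\big(4t+\langle H_t\rangle/M\big).$$

The same $\eta$ fixes the shift of the line in (2), so shift and width are related without any parameter. At $(\pi,\pi)$ both form factors vanish, and the line lies at $8t(1-\eta)$ with a width $o(t\sqrt\epsilon)$.

As a check, a fully polarized Fermi sea has $\eta\simeq\pi\delta/2$, $A\simeq4\pi\delta$ and $B=O(\delta^2)$. Equation (4) then gives the Doppler width of the Lindhard function. We have not assumed this state, and the theorem leaves the ratio $B/A$ open.

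The broad peak of Ref. [6] comes from a hole moving through a fixed RVB background. At small $\epsilon$ the true ground state differs from it near each hole, where by (10) the singlet weight is only $O(\epsilon)$. The insensitivity of the line shape to $\delta$ and $J$ thus cannot extend to this limit, although the power $1/4$ makes the dependence on $J$ slow.

For a single hole a related statement holds at every $J$. In that case $[H,\rho_{\mathbf q}]=t\rho_{\mathbf q}(K_{\mathbf q}-K)$ exactly. At $\mathbf q=(\pi/2,0)$ one has $(K_{\mathbf q}-K)^2=4+2i(U_x^2-U_x^{\dagger2})$, and the last term averages to zero by reflection symmetry. The rms frequency is then exactly $2t$, independent of $J$. The variance is $4t^2\eta(2-\eta)$, so the peak is broad whenever $\eta$ is not small.

For the static structure factor $N(\mathbf q)=\delta\int N(\mathbf q,\omega)\,d\omega$, Eqs. (2) and (6) give

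$$L^{-2}\sum_{|\mathbf q|\ge q_0}\big|N(\mathbf q)/\delta-1\big|=o(\epsilon).$$

The saturation $N(\mathbf q)\simeq\delta$ found in Ref. [6] thus holds, in the mean, with no correction of relative order $\epsilon$. Equation (6) also bounds the combined weight of a polaron peak and of $2k_F$ scattering at energies small compared with $t$. It does not exclude Bragg peaks at isolated momenta.

In conclusion, we have obtained the weight, position and rms width of the large-momentum density response of the two-dimensional $t$-$J$ model, with controlled errors as $\delta$ and $J/t$ become small in any ratio. The result is asymptotic, and the convergence that we prove is slow. It gives no quantitative prediction at the cluster parameters $\delta=0.25$, $J=0.4t$ of Refs. [1,6]. It also does not determine the detailed line shape or the collective mode at $q\lesssim\sqrt\epsilon$. Within its range, Eqs. (2)–(6) are exact constraints on any theory of the charge dynamics of this model.

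---

[1] T. Tohyama, P. Horsch, and S. Maekawa, Phys. Rev. Lett. **74**, 980 (1995).

[2] R. Eder, Y. Ohta, and S. Maekawa, Phys. Rev. Lett. **74**, 5124 (1995).

[3] Z. Wang, Y. Bang, and G. Kotliar, Phys. Rev. Lett. **67**, 2733 (1991).

[4] L. Gehlhoff and R. Zeyher, Phys. Rev. B **52**, 4635 (1995).

[5] L. Zinni, H. Yamase, M. Hepting, M. Bejas, and A. Greco, arXiv:2604.11702.

[6] G. Khaliullin and P. Horsch, Phys. Rev. B **54**, R9600 (1996); cond-mat/9609019.

[7] M. Vojta and K. W. Becker, cond-mat/9705296 and cond-mat/9803212.

[8] G. Jackeli and N. M. Plakida, cond-mat/9810327.

[9] P. C. Hohenberg and P. M. Platzman, Phys. Rev. **152**, 198 (1966).

[10] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[11] S. R. White and I. Affleck, cond-mat/0011098.

[12] V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990); M. M. Maśka *et al.*, arXiv:1204.3824.

[13] E. Bobrow, K. Stubis, and Y. Li, arXiv:1804.02347.

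[14] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967); D. Lundholm and J. P. Solovej, arXiv:1301.3436.

[15] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[16] J. M. Harrison, J. P. Keating, and J. M. Robbins, Proc. R. Soc. A **467**, 212 (2011).

[17] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[18] A. Dvoretzky and P. Erdős, in *Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability* (1951), p. 353; G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
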